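\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\let\eps=\varepsilon
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\pe}{\partial_\eps}

\begin{document}

\title[Linear response for general intermittent families]{Linear response for general intermittent families: a criterion and the optimal smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study families of interval maps with onto branches which are expanding except at the fixed point $0$. This point may be repelling, neutral of any order or infinitely flat, and its type may change with the parameter. Let $g_\eps$ be the inverse branch at $0$. We prove that the invariant density, finite or infinite, is $x/(x-g_\eps(x))$ times a positive function which is differentiable in $\eps$ in the uniform norm. Hence linear response holds in a weighted $C^0$-norm, or in $L^q$, if and only if it holds for this explicit factor. No condition on an induced map is needed. We also determine exactly how smooth the family must be: response of order $k$ holds for $C^{2+3k/2}$ families at interior parameters and for $C^{2+2k}$ families at the endpoints of the parameter interval, and neither exponent can be lowered. For linear response the exponents are $7/2$ and $4$.
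\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
A model of a physical system is never known exactly, so one would like to know how its long term statistics react to a small change of the model. A family of maps is said to have \emph{linear response} if its Sinai--Ruelle--Bowen (SRB) measure is differentiable in the parameter. For uniformly hyperbolic systems it is enough that the family be smooth \cite{R,GL}.

\bigskip

For the intermittent maps of Liverani, Saussol and Vaienti \cite{LSV}, linear response was proved by Baladi and Todd \cite{BT}, Korepanov \cite{K}, and Bahsoun and Saussol \cite{BS}. The main theorem of \cite{BS} covers infinite measures and general families. It gives differentiability of the density in a weighted $C^0$-norm, provided that several series formed from the parameter derivatives of the induced branches converge absolutely. Later work treats maps with a critical point \cite{L}, circle maps \cite{E}, random compositions \cite{DGS,DL}, and the transition from finite to infinite measure \cite{A}. As far as we know, all these results either make assumptions on an induced system or concern maps that behave like $x+cx^{1+\alpha}$ near the fixed point.

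\bigskip

Here we remove the summability conditions of \cite{BS}, and we replace sufficient conditions by a necessary and sufficient one. Thaler \cite{T} showed that the density of a single map is comparable to $x/(x-g(x))$, where $g$ is the inverse branch at the fixed point. We show that the ratio of these two functions is differentiable in the parameter for every sufficiently smooth family, whatever happens to the fixed point. This includes the unfolding of a parabolic fixed point into a repelling one, for which the series of \cite{BS} diverge. (A M\"obius family with such a transition and an explicit density appears in \cite{GI}.) We also find the exact smoothness needed for response of each order. In particular, $C^3$ families, which always have linear response in the uniformly expanding case, need not have it here.

From \cite{BS} we keep the plan of treating an induced system by a resolvent identity and then returning to the original map. The new step is to invert an averaging operator, rather than to differentiate the sum over return times term by term. The monotonicity we use for this is related to Sergeraert's non-oscillation condition for embedding a flat germ in a smooth flow \cite{S}. Our counterexamples use a local perturbation that resonates with the orbits. This is in the spirit of the counterexample in \cite{S} and of the way Mather invariants are modified, see \cite{EN}.

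\bigskip

Section~\ref{setup} describes the class of maps and Section~\ref{results} states the results, which are proved in Section~\ref{proofs}. Section~\ref{examples} applies them to Pomeau--Manneville type maps and their unfoldings.

\section{Setup and Assumptions}\label{setup}

\subsection{Interval maps with a possibly neutral fixed point}
Let $V$ be a compact interval. Derivatives at its endpoints are one-sided. For $\eps\in V$, let $T_\eps\colon[0,1]\to[0,1]$ have a fixed finite number, at least two, of monotone onto branches. We write $g$ for the inverse of the leftmost branch and $g_\omega$, $\omega\in\Omega$, for the other inverse branches. The dependence on $\eps$ is usually suppressed. A prime denotes $\partial_x$ and a dot denotes $\pe$. Put
\[
v(x)=x-g(x),\qquad W(x)=\frac{x}{v(x)},\qquad \Delta=[g(1),1].
\]
Fix $s\ge3$ and let $r=\lfloor s\rfloor$. We assume the following, for some $\theta\in[0,1)$ and with positive constants independent of $\eps$.
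\begin{itemize}
\item[(A1)] $g(0)=0$, $g(x)<x$ for $x>0$, $c\le g'\le1$, and $c\le|g_\omega'|\le\lambda<1$.
\item[(A2)] Each $g_\omega$ is $C^s$ on $V\times[0,1]$. The function $g'$ is $C^{r-1}$ on $V\times(0,1]$, and
\[
|\pe^a\partial_x^jg'|\le Cx^{-\theta j}\qquad(a+j\le r-1).
\]
If $s>r$, then also $|g^{(r)}(x)-g^{(r)}(y)|\le Cx^{-\theta(s-1)}|x-y|^{s-r}$ for $x/2\le y\le x$.
\item[(A3)] $v(y)/y^\theta\le Cv(x)/x^\theta$ for $0<y\le x$.
\end{itemize}
We call $(T_\eps)$ a \emph{$C^s$ family} if (A1) holds and all inverse branches are $C^s$ on $V\times[0,1]$. Then (A2) and (A3) hold automatically with $\theta=0$, because $v'\ge0$. The only purpose of $\theta>0$ is to admit terms such as $x^{1+\alpha}$. Condition (A3) holds for every $\theta$ if the leftmost branch is convex, since $v(x)/x$ is then nondecreasing.

As in \cite{BS}, $\cB_\gamma$ is the space of continuous functions on $(0,1]$ for which the norm $\sup|x^\gamma f(x)|$ is finite.

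\subsection{The induced map and the invariant density}
The transfer operator of $T_\eps$ is $N+L$, where
\[
Nf=g'\,f\circ g,\qquad Lf=\sum_\omega|g_\omega'|\,f\circ g_\omega.
\]
Set
\[
R=\sum_{n\ge0}N^n,\qquad M=LR.
\]
Then $M$ is the transfer operator of the jump transformation, which is the uniformly expanding map of $[0,1]$ with inverse branches $g^n\circ g_\omega$. This map has bounded distortion and a unique invariant probability density $\phi$, see Lemma~\ref{gap}. The function
\[
h=R\phi
\]
satisfies $Lh=\phi$, hence $(N+L)h=h$ and $\int_\Delta h=1$. It is standard that $T_\eps$ is then conservative and ergodic, so that $h=h_\eps$ is its only invariant density with this normalisation (compare \cite{T}). It need not be integrable.

\section{Statement of the main results}\label{results}
The first theorem says that all the singular dependence of $h_\eps$ on $\eps$ is carried by $W_\eps$.

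\begin{theorem}\label{thmA}
Let $k\ge1$ and assume (A1)--(A3) with $s=2+3k/2$. Then
\[
h_\eps=W_\eps\,\psi_\eps,
\]
where $\psi$ is continuous and strictly positive on $V\times[0,1]$. Moreover:
\begin{enumerate}
\item[(a)] The map $\eps\mapsto\psi_\eps\in C^0[0,1]$ is $C^k$ in the interior of $V$.
\item[(b)] If the assumptions hold with $s=2+2k$, it is $C^k$ on all of $V$. For a $C^\infty$ family, $\psi\in C^\infty(V\times[0,1])$.
\item[(c)] At the parameters covered by (a) or (b), we have the response formula
\[
\dot h=Z+R(I-M)^{-1}\big(\dot Lh+LZ\big),
\]
where
\[
Z=-\frac{\dot v}{v}h+R\Big[(\dot g\;h\circ g)'+(I-N)\Big(\frac{\dot v}{v}h\Big)\Big].
\]
The function in square brackets extends continuously to $[0,1]$, and all series converge absolutely.
\end{enumerate}
\end{theorem}

In particular $h_\eps$ is always $C^k$ in $\eps$, uniformly on compact subsets of $(0,1]$. For norms that see the fixed point we obtain a criterion.

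\begin{corollary}\label{crit}
Let $\eps_0$ be a parameter covered by (a) or (b), and let $\mathcal E$ be $\cB_\gamma$ or $L^q$, $1\le q\le\infty$.
\begin{enumerate}
\item[(a)] The map $\eps\mapsto h_\eps\in\mathcal E$ is differentiable at $\eps_0$ if and only if $\eps\mapsto W_\eps\in\mathcal E$ is. The same equivalence holds for being $C^k$ near $\eps_0$.
\item[(b)] If $W_\eps\in L^1$ near $\eps_0$, the SRB density $h_\eps/\int h_\eps$ is differentiable in $L^1$ at $\eps_0$ if and only if $W_\eps$ is.
\end{enumerate}
\end{corollary}

\begin{proof}
Both $\psi$ and $1/\psi$ are $C^k$ with values in $C^0$, and multiplication $C^0\times\mathcal E\to\mathcal E$ is bounded. This gives (a). For (b), let $\rho=h/\int h$. If $h$ is differentiable in $L^1$, so is $\rho$. The converse follows from $\int h=\int_{1/2}^1h\big/\int_{1/2}^1\rho$, since the numerator is differentiable.
\end{proof}

The second theorem says that both exponents are optimal for every $k$, even for smooth observables supported away from the fixed point.

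\begin{theorem}\label{thmB}
Let $k\ge1$. Take either $V=[-\eps_*,\eps_*]$ and $s<2+3k/2$, or $V=[0,\eps_*]$ and $s<2+2k$, where $\eps_*>0$ is small. There exist a $C^s$ family with two branches, with $T_\eps'>1$ on $(0,1]$ and $T_\eps(x)=2x-1$ on $(1/2,1]$, and a $C^\infty$ function $\varphi$ supported in $[1/2,1]$, such that no polynomial $P$ satisfies
\[
\int\varphi\,h_\eps\,dx=P(\eps)+O(\eps^k)\qquad\text{as }\eps\downarrow0.
\]
For $k=1$, the integral is not even Lipschitz at $0$.
\end{theorem}

\begin{remark}
The assumptions of \cite{BS} are not a special case of ours: they ask for only three derivatives, and they do not require $g'\le1$. Theorem~\ref{thmB} shows that with three derivatives some further condition is unavoidable.
\end{remark}

\section{Proof of the results}\label{proofs}
The letters $C,c$ denote positive constants independent of $\eps$, $x$ and $n$. Subsection~\ref{ss:avg} contains estimates in the space variable, Subsection~\ref{ss:A} proves Theorem~\ref{thmA}, and Subsection~\ref{ss:B} proves Theorem~\ref{thmB}. In the first two subsections, $s\in\{r,r+\frac12\}$.

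\subsection{The averaging equation}\label{ss:avg}
Put
\[
\ell(x)=x^\theta,\qquad w=v/\ell,\qquad x_n=g^n(x).
\]
Then $w\le x/\ell=x^{1-\theta}\le1$, and (A3) says that $w(y)\le Cw(x)$ for $y\le x$. By Dini's theorem $x_n\to0$ uniformly in $\eps$ and $x$. Since $v(x_n)=x_n-x_{n+1}$,
\begin{equation}\label{sums}
\sum_{n\ge0}v(x_n)=x,\qquad \sum_{n\ge0}w(x_n)\le\int_0^x\frac{dy}{\ell(y)}=Cx^{1-\theta}.
\end{equation}
Consequently, if $u,e\ge0$ satisfy $u\le(1+Cw)\,u\circ g+e$ and $u(x_n)\to0$, then $u(x)\le C\sum_ne(x_n)$. We call this \emph{summing along the orbit}.

For $t\in[0,1]$ define
\[
y_t=x-tv(x),\qquad K_t=\frac{v(x)}{v(y_t)}=\Big(1-t\int_0^1v'(y_{ut})\,du\Big)^{-1},\qquad m=g'K_1.
\]
By (A1) we have $cx\le y_t\le x$, $c\le y_t'\le1$ and $1\le K_t\le C$. So $v$, $\ell$ and $w$ vary by bounded factors on $[g(x),x]$. Also $\pe^ay_t=O(x)$ for $a\le r-1$. By the chain rule, \emph{$y_t'$, $K_t$ and $m$ satisfy the same bounds as $g'$ in (A2)}, uniformly in $t$. Since $m(x)$ is $g'(x)$ divided by the mean of $g'$ on $[g(x),x]$, we have $|\log m|\le Cw$.

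The averaging operator is
\begin{equation}\label{defA}
Af(x)=\int_{g(x)}^x\frac{f}{v}\,dy=\int_0^1K_t\,f(y_t)\,dt.
\end{equation}
The coefficients in the second expression stay regular when $v$ is small. The first expression gives
\begin{equation}\label{Aprime}
v\,(Af)'=f-m\,f\circ g.
\end{equation}
Write $D_jf=v^jf^{(j)}$. For $j\le r-1$, the Leibniz and chain rules and the identity $vg'=m\,v\circ g$ give
\begin{align}
|D_j(m\,f\circ g)|&\le(1+Cw)\,|D_jf|\circ g+C\sum_{i<j}w^{j-i}|D_if|\circ g,\label{chain}\\
D_j(vf')&=D_{j+1}f+O\Big(\sum_{i=1}^jw^{j-i}|D_if|\Big).\label{leib}
\end{align}

For an integer $J\ge1$ and a real $\nu\ge0$, let $\cX_J^\nu$ be the class of real functions $f(\eps,x)$ such that:
\begin{itemize}
\item $f,f',\dots,f^{(J)}$ are continuous on $V\times(0,1]$;
\item $|D_jf|\le C\ell\,w^{\min(j,\nu)}$ for $0\le j\le J$;
\item $f/x$ extends continuously to $V\times[0,1]$, and so does $f'$ if $\nu\ge1$.
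\end{itemize}
When $\theta=0$, the second condition says that derivatives of order up to $\nu$ are bounded, and that each further derivative costs a factor $1/v$. We shall use repeatedly that a continuous function on $V\times(0,1]$ whose $x$-derivative is $O(1/\ell)$ extends continuously to $V\times[0,1]$, because $1/\ell$ is integrable.

\begin{lemma}\label{base}
Let $\Phi(0)=0$ and let $\Phi'$ be continuous on $V\times[0,1]$. Put $e_n=vN^n\Phi'$. Then
\[
p=\sum_ne_n=vR\Phi'
\]
is the only continuous solution of $Ap=\Phi$ that tends to $0$ at $0$. We write $p=A^{-1}\Phi$. The function $p/x$ extends continuously to $V\times[0,1]$, and it is positive there if $\Phi'$ is.

If moreover $\Phi\in\cX^1_{J+1}$ with $J\le r-1$, then $p\in\cX_J^0$ and
\begin{equation}\label{crude}
|D_je_n(x)|\le Cv(x_n),\qquad |D_jp(x)|\le Cx\qquad(0\le j\le J).
\end{equation}
\end{lemma}

\begin{proof}
We have $e_{n+1}=m\,e_n\circ g$. So, by \eqref{sums},
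\begin{equation}\label{terms}
e_n(x)=v(x_n)\Phi'(x_n)\prod_{i<n}m(x_i),\qquad \prod_{i<n}m(x_i)=e^{O(x^{1-\theta})}.
\end{equation}
Hence the series converges uniformly, $p/x\to\Phi'(0)$ as $x\to0$ uniformly in $\eps$, and the positivity claim holds. Also $Ap(x)=\sum_n\int_{x_{n+1}}^{x_n}\Phi'=\Phi(x)$. If $Af=0$, then $f=m\,f\circ g$ by \eqref{Aprime}, so $|f(x)|\le C|f(x_n)|\to0$. This proves uniqueness.

Let $\Phi\in\cX^1_{J+1}$. By \eqref{leib}, $|D_je_0|\le Cv$. Iterating \eqref{chain} and using induction on $j$, we get
\[
|D_je_n(x)|\le C|D_je_0(x_n)|+C\sum_{l<n}w(x_l)\max_{i<j}|D_ie_{n-l-1}(x_{l+1})|\le Cv(x_n).
\]
So the differentiated series converge locally uniformly on $V\times(0,1]$, and \eqref{crude} follows from \eqref{sums}.
\end{proof}

The bound \eqref{crude} loses a factor $1/v$ with each derivative. The next lemma is the main estimate. It shows that these losses cancel in the sum.

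\begin{lemma}\label{key}
Let $J\le r-1$, and let $\nu=0$ or $\nu\ge3/2$. Assume that either
\begin{enumerate}
\item[(i)] $\nu\le J-1$ and $\Phi\in\cX_{J+1}^{\nu+1}$; or
\item[(ii)] $s=r+\frac12$, $J=r-1$, $\nu=J-\frac12$, $\Phi\in\cX_{J+1}^{J+1}$, and $\Phi'$ is bounded in $C^{s-1}[0,1]$ uniformly in $\eps$.
\end{enumerate}
Then $p=A^{-1}\Phi\in\cX_J^\nu$. If $\nu\ge3/2$, then moreover
\begin{equation}\label{Psi}
p'=\Psi+O(w^{1/2}),\qquad\text{where }|\Psi'|\le C/\ell.
\end{equation}
\end{lemma}

\begin{proof}
\emph{The bounds in case (i).} This part works for every $\nu\in[0,J-1]$. If $J=1$, Lemma~\ref{base} suffices. Otherwise let $1\le j\le J-1$, and assume inductively that $|D_ip|\le C\ell w^{\min(i,\nu)}$ for $i<j$. Put
\[
\mu=\min(j,\nu),\qquad Q(x)=\sup_{0<y\le x}|D_jp(y)|/\ell(y).
\]
By \eqref{crude}, $Q$ is finite. Apply $D_{j+1}$ to $p=m\,p\circ g+v\Phi'$. By \eqref{chain} and \eqref{leib},
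\[
|D_{j+1}p|\le(1+Cw)|D_{j+1}p|\circ g+Cv\,(w^\mu+Q).
\]
We may sum along the orbit because of \eqref{crude}. Using (A3), we get
\begin{equation}\label{osc}
|D_{j+1}p|\le Cx\,(w^\mu+Q).
\end{equation}
This controls the oscillation of $p^{(j)}$ on $[g(x),x]$. To control its mean, differentiate $Ap=\Phi$ exactly $j$ times, using the second form in \eqref{defA}:
\[
v^j\int_0^1K_t\,(y_t')^jp^{(j)}(y_t)\,dt
=D_j\Phi+O\Big(\sum_{i<j}w^{j-i}\sup_{[g(x),x]}|D_ip|\Big)=O(\ell w^\mu).
\]
The weight $K_t(y_t')^j$ is at least $c$. Hence $|D_jp|\le C\ell w^\mu$ at some point of $[g(x),x]$. Combining this with \eqref{osc} gives $|D_jp(x)|\le C\ell w^\mu+CxQ(x)$. By (A3) again,
\[
Q(x)\le Cw(x)^\mu+Cx^{1-\theta}Q(x).
\]
For $x$ below some fixed $x_*>0$ the last term can be absorbed. For $x\ge x_*$ we have $w\ge c$, and \eqref{crude} applies. Thus $Q\le Cw^\mu$, which completes the induction. For $j=J-1$, \eqref{osc} also gives $|D_Jp|\le C\ell w^\nu$.

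\emph{The bounds in case (ii).} By case (i), $|D_ip|\le C\ell w^i$ for $i<J$. We run the same step for $j=J$ and $\mu=J-\frac12$, with $D_{J+1}$ replaced by
\[
Hf(x)=v(x)^{J+1/2}\sup_{y\ne z\in[g(x),x]}\frac{|f^{(J)}(y)-f^{(J)}(z)|}{|y-z|^{1/2}}.
\]
We have $(m\,f\circ g)^{(J)}=m(g')^Jf^{(J)}\circ g+\sum_{i<J}\kappa_i\,f^{(i)}\circ g$. On $[g(x),x]$, the coefficient $\kappa_i$ is $O(\ell^{i-J})$ and its $\frac12$-H\"older seminorm is $O(\ell^{i-J-1/2})$. On the same interval $m=1+O(w)$ and $g'=(1+O(w))\,v(x_1)/v(x)$. Therefore
\[
H(m\,f\circ g)\le(1+Cw)\,Hf\circ g+Cw\sup|D_Jf|+C\sum_{i<J}w^{J-i+1/2}\sup|D_if|,
\]
with suprema over $[x_2,x_1]$. Also $H(v\Phi')\le Cvw^\mu$. As in Lemma~\ref{base}, it follows that
\begin{equation}\label{crudeH}
He_n(x)\le Cv(x_n),\qquad Hp(x)\le Cx.
\end{equation}
Taking $f=p$ gives $Hp\le(1+Cw)Hp\circ g+Cv(w^\mu+Q)$, and so $Hp\le Cx(w^\mu+Q)$. This bounds the oscillation of $p^{(J)}$ just as \eqref{osc} did. The rest of the step is unchanged and yields $|D_Jp|\le C\ell w^{J-1/2}$.

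\emph{The first derivative.} Let $\nu\ge3/2$. The oscillation of $p'$ on $[g(x),x]$ is at most $C\sup_{[g(x),x]}|D_2p|/v(x)\le Cw^{1/2}$. Differentiating $Ap=\Phi$ once, we obtain \eqref{Psi} with
\[
\Psi=\Big(\Phi'-\int_0^1K_t'\,p(y_t)\,dt\Big)\Big/\int_0^1K_ty_t'\,dt.
\]
Since $w\le x^{1-\theta}$, it follows that $p'$ extends continuously to $V\times[0,1]$.
\end{proof}

\begin{lemma}\label{gap}
Let $q\in\{1,\dots,r-1\}\cup\{s-1\}$. The operators $M$ are uniformly bounded on $C^q[0,1]$, and there is $\rho<1$ such that
\[
\|M^nf\|_{C^q}\le C\rho^n\|f\|_{C^q}\qquad\text{whenever }\int f=0.
\]
The density $\phi$ is at least $c$ and is bounded in $C^{s-1}$. Its $x$-derivatives of order at most $r-1$ are continuous on $V\times[0,1]$.
\end{lemma}

\begin{proof}
Apply \eqref{crude}, \eqref{terms} and, if $s>r$, \eqref{crudeH} to $\Phi(x)=x$. This gives $\|(g^n)'\|_{C^{s-1}(\Delta)}\le C\min_\Delta(g^n)'$. So the inverse branches $\gamma=g^n\circ g_\omega$ of the jump transformation satisfy
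\[
|\gamma'|\le\lambda,\qquad \|\gamma''/\gamma'\|_{C^{s-2}}\le C.
\]
We use the following classical fact. For a map with onto branches, $|\gamma'|\le\lambda<1$ and $|\gamma''/\gamma'|\le C$, one has $c\le M^n1\le C$ and exponential decay on Lipschitz functions of mean zero, with constants depending only on these two bounds; see \cite[Section 2]{KKM}. This settles $q=1$.

By the chain rule and the contraction, the bound on $\|\gamma''/\gamma'\|_{C^{s-2}}$ holds uniformly for all compositions of inverse branches. Hence, for $q>1$,
\[
\|M^nf\|_{C^q}\le C\lambda^n\|f\|_{C^q}+C\|f\|_{C^{\lceil q\rceil-1}}.
\]
Writing $M^{2n}=M^nM^n$ and using induction on $\lceil q\rceil$ gives the decay in $C^q$. Finally $M^n1\to\phi$ in $C^{s-1}$ uniformly in $\eps$, and each $M^n1$ has jointly continuous $x$-derivatives up to order $r-1$ by Lemma~\ref{base}.
\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}\label{ss:A}
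\noindent{\bf Strategy of the proof.} The function $p=vh=x\psi$ and the density $\phi$ solve
\[
Ap=\int_0^x\phi,\qquad M\phi=\phi.
\]
Lemmas~\ref{base} and~\ref{gap} already show that $\psi$ is continuous and positive. We now differentiate both equations in $\eps$, keeping track of the index $\nu$. Inverting $A$ lowers it by $1$. Differentiating $A$ lowers it by $1$ in general, but only by $1/2$ at interior parameters. We start from $\nu=s-2$ and must end with $\nu\ge0$.

\medskip

To treat (a) and (b) together, put $\sigma=\frac12$ in case (a) and $\sigma=0$ in case (b), so that $s=2+(2-\sigma)k$. In case (a), replace $V$ by a compact interval in its interior. In both cases
\begin{equation}\label{glaeser}
|\dot v|\le Cx^{1-\sigma}v^\sigma=C\ell w^\sigma(x/\ell)^{1-\sigma}.
\end{equation}
For $\sigma=0$ this follows from (A2). For $\sigma=\frac12$ it is Glaeser's inequality: we have $0\le v+\tau\dot v+Cx\tau^2$ for $|\tau|\le c$, and we take $\tau=\pm c\sqrt{v/x}$.

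For $0\le i\le k$ let
\[
J_i=r-1-i,\qquad \nu_i=(2-\sigma)(k-i).
\]
Each $\nu_i$ is $0$ or at least $3/2$. We have $\nu_i\le J_i-1$, except that $\nu_0=J_0-\frac12$ when $s>r$. Define three scales of classes.
\begin{itemize}
\item $\cC_i$ consists of the functions whose $x$-derivatives of order at most $J_i$ are continuous on $V\times[0,1]$. For $i=0$ we also require boundedness in $C^{s-1}[0,1]$.
\item $\cP_i=\cX_{J_i}^{\nu_i}$.
\item $\cG_i=\cX_{J_i+1}^{\nu_i+1}$ for $i\ge1$, and $\cG_0=\{\int_0^xf:f\in\cC_0\}$.
\end{itemize}
Integration from $0$ maps $\cC_i$ to $\cG_i$. By Lemma~\ref{key}, $A^{-1}$ maps $\cG_i$ to $\cP_i$. If $\mathcal Z$ is one of the three scales and $i+a\le k$, we write $f\in\mathcal Z_i^a$ when $\pe^bf\in\mathcal Z_{i+b}$ for all $0\le b\le a$.

Let $A^{[a]}$ be the $a$-th derivative of the operator $A$ in $\eps$, taken with the function it acts on held fixed. We write $\dot A=A^{[1]}$.

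\begin{lemma}\label{dA}
For $a\ge1$ and $i+a\le k$, $A^{[a]}$ maps $\cP_i$ to $\cG_{i+a}$. Consequently $\dot A$ maps $\cP_i^b$ to $\cG_{i+1}^b$ whenever $i+b<k$.
\end{lemma}

\begin{proof}
The second statement follows from the first by the Leibniz rule. Let $f\in\cP_i$. In this proof $\pe$ does not act on the parameter of $f$. For $0\le l\le a$ put
\[
\mu_l=\nu_{i+a}+1+(1-\sigma)(a-l).
\]
Then $\mu_0\le\nu_i$ and $1\le\mu_a\le J_i-a$. We claim that
\begin{equation}\label{nogain}
|D_jA^{[l]}f|+|D_j\pe^l(m\,f\circ g)|\le C\ell w^{\min(j,\mu_l)}\qquad(j+l\le J_i).
\end{equation}
Indeed, $\pe^l\partial_x^j(K_tf(y_t))$ is a sum of terms
\begin{equation}\label{faa}
\pe^{l_0}\partial_x^{j_0}K_t\cdot f^{(q)}(y_t)\cdot\prod_{u=1}^q\pe^{l_u}\partial_x^{j_u}y_t,
\end{equation}
where $\sum_{u\ge0}l_u=l$, $\sum_{u\ge0}j_u=j$, and $l_u+j_u\ge1$ for $u\ge1$. Among the factors of the product with $j_u=0$, let $n_1$ have $l_u=1$ and $n_2$ have $l_u\ge2$. Then
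\[
q\le j+n_1+n_2,\qquad n_1+2n_2\le l.
\]
Each factor of the product is $O(\ell^{1-j_u})$, and by \eqref{glaeser} each of the $n_1$ factors $\dot y_t$ is $O(\ell w^\sigma)$. Also $|f^{(q)}|\le C\ell^{1-q}w^{\min(0,\mu_0-q)}$. So $v^j$ times \eqref{faa} is at most $C\ell w^{j+\sigma n_1+\min(0,\mu_0-q)}$. Since $2(1-\sigma)\ge1$,
\[
j+\sigma n_1+\mu_0-q\ge\mu_0-(1-\sigma)n_1-n_2\ge\mu_l.
\]
The same count applies to $m\,f\circ g=m\,f(y_1)$. This proves \eqref{nogain}.

Next we look at $x\to0$, with $l=a$ and $j\le1$. Each factor of the product with $j_u=0$ is smaller than the bound just used by a factor $(x/\ell)^{1/2}$. Terms containing such a factor therefore tend to $0$ uniformly in $\eps$. So do the terms with $q=0$, which are $O(x/\ell)$. The only other terms have $j=1$ and are of the form $\pe^{l_0}K_t\cdot\pe^{l_1}y_t'\cdot f'(y_t)$. They extend continuously to $V\times[0,1]$: this is true of $f'$, and the first two factors have $x$-derivative $O(1/\ell)$ because $a\le r-2$. Thus $A^{[a]}f$ vanishes at $0$ and its derivative is continuous on $V\times[0,1]$.

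It remains to gain one derivative over \eqref{nogain}. Let $j=J_i-a$. Differentiating \eqref{Aprime} in $\eps$ gives
\[
v\,(A^{[a]}f)'=-\pe^a(m\,f\circ g)-\sum_{l=1}^a\binom al\,\pe^lv\,(A^{[a-l]}f)'.
\]
The right side has $j$ continuous $x$-derivatives, so $A^{[a]}f$ has $j+1$. Apply $D_j$. By \eqref{nogain} and \eqref{glaeser}, a term of the sum in which $u$ derivatives fall on $\pe^lv$ is $O(\ell w^e)$, where
\[
e=u-1+\sigma\mathbf 1_{\{l=1,\,u=0\}}+\min\big(j+1-u,\ \mu_a+(1-\sigma)l\big)\ge\mu_a.
\]
The first term on the right is $O(\ell w^{\mu_a})$ by \eqref{nogain}. By \eqref{leib} and \eqref{nogain}, the left side is $D_{j+1}A^{[a]}f+O(\ell w^{\mu_a})$. Hence $|D_{j+1}A^{[a]}f|\le C\ell w^{\mu_a}$, and $A^{[a]}f\in\cG_{i+a}$.
\end{proof}

\begin{lemma}\label{dAinv}
For $i+a\le k$, $A^{-1}$ maps $\cG_i^a$ to $\cP_i^a$. If $a\ge1$ and $p=A^{-1}\Phi$, then
\begin{equation}\label{pdot}
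\dot p=A^{-1}(\dot\Phi-\dot Ap).
\end{equation}
\end{lemma}

\begin{proof}
The case $a=0$ is known. Given \eqref{pdot}, the general case follows by induction on $a$: if $p\in\cP_i^{a-1}$, then $\dot\Phi-\dot Ap\in\cG_{i+1}^{a-1}$ by Lemma~\ref{dA}, so $\dot p\in\cP_{i+1}^{a-1}$.

To prove \eqref{pdot}, fix $\eps_0$ and let $f=p_{\eps_0}$. Note that $\nu_i\ge2-\sigma$ and $J_i\ge2$. By the uniqueness in Lemma~\ref{base},
\[
\frac{p_\eps-f}{\eps-\eps_0}=A_\eps^{-1}\Gamma_\eps,\qquad
\Gamma_\eps=\frac{\Phi_\eps-\Phi_{\eps_0}-(A_\eps-A_{\eps_0})f}{\eps-\eps_0}.
\]
As $\eps\to\eps_0$, $\Gamma_\eps'$ converges locally uniformly on $(0,1]$ to $(\dot\Phi-\dot Ap)'$. If $\Gamma_\eps'$ is uniformly bounded, the series with terms \eqref{terms} have uniformly small tails, and we may pass to the limit at each $x$. Now
\[
(A_\eps f)'=\int_0^1\big(K_t'\,f(y_t)+K_ty_t'\,f'(y_t)\big)\,dt,
\]
with $f=O(x)$ and $f'=O(1)$. So it suffices to show that
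\begin{equation}\label{lip}
|f'(y_t^\eps)-f'(y_t^{\eps_0})|\le Cd,\qquad d=|\eps-\eps_0|.
\end{equation}
For $\sigma=0$ this follows from $|f''|\le C/\ell$ and $|\dot y_t|\le Cx$.

For $\sigma=\frac12$, write $w_0=w_{\eps_0}(x)$. By \eqref{glaeser}, $w^{1/2}$ is Lipschitz in $\eps$, so
\[
|y_t^\eps-y_t^{\eps_0}|\le C\ell\,(dw_0^{1/2}+d^2).
\]
If $d\le cw_0^{1/2}$ with $c$ small, both points lie in $[g_{\eps_0}^2(x),x]$. There $|f''|\le C\ell^{-1}w_0^{-1/2}$, and \eqref{lip} follows. Otherwise \eqref{Psi} and (A3) bound the left side of \eqref{lip} by $C(d^2+w_0^{1/2})\le Cd$.
\end{proof}

\begin{lemma}\label{dphi}
We have $\phi\in\cC_0^k$ and $\dot\phi=(I-M)^{-1}\dot M\phi$.
\end{lemma}

\begin{proof}
Write $Mf=\Lambda p$, where $p=A^{-1}\int_0^xf$ and $\Lambda p=L(p/v)$. The operator $\Lambda$ evaluates $p$ only on $\Delta$, where $v\ge c$. By Lemma~\ref{dAinv} and the chain rule, $M$ maps $\cC_i^a$ to itself. (The H\"older bound required in $\cC_0$ comes from Lemma~\ref{gap}.) By \eqref{pdot}, the derivative of the operator $M$ is
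\[
\dot Mf=\dot\Lambda p-\Lambda A^{-1}\dot Ap.
\]
By Lemmas~\ref{dA} and~\ref{dAinv}, $\dot M$ maps $\cC_i^a$ to $\cC_{i+1}^a$ when $i+a<k$. Its values have mean zero, because $M$ preserves integrals.

We claim that $f=(I-M)^{-1}F=\sum_nM^nF$ lies in $\cC_i^a$ whenever $F\in\cC_i^a$ has mean zero. For $a=0$ this follows from Lemma~\ref{gap}. Let $a\ge1$ and fix $\eps_0$. Then
\[
(I-M_\eps)\frac{f_\eps-f_{\eps_0}}{\eps-\eps_0}
=\frac1{\eps-\eps_0}\int_{\eps_0}^\eps\big(\dot F_\tau+\dot M_\tau f_{\eps_0}\big)\,d\tau.
\]
As a function of $(\eps,x)$, the right side extends to an element of $\cC_{i+1}$ of mean zero. By the case $a=0$, the difference quotient converges, and $\dot f=(I-M)^{-1}(\dot F+\dot Mf)$. The claim follows by induction on $a$. Now apply it to $\phi-1=(I-M)^{-1}(M1-1)$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thmA}]
By Lemmas~\ref{dAinv} and~\ref{dphi}, $p=A^{-1}\int_0^x\phi$ lies in $\cP_0^k$. So $\pe^b\psi=(\pe^bp)/x$ extends continuously to the compact set $V\times[0,1]$ for all $b\le k$. Hence $\psi$ is $C^k$ with values in $C^0$. For a $C^\infty$ family we may take $\theta=0$ and $k$ arbitrarily large. All partial derivatives of $p$ are then bounded, so $p$ and $p/x$ are $C^\infty$. This proves (a) and (b).

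The first form in \eqref{defA} gives $-\dot Ap=\dot g\,h\circ g+\int_{g(x)}^x\dot vh/v$. So the square bracket in (c) equals $-(\dot Ap)'$, which is continuous on $[0,1]$ by Lemma~\ref{dA}. By \eqref{pdot}, $Z$ is the derivative of $R\phi=v^{-1}A^{-1}\int_0^x\phi$ with $\phi$ held fixed. Therefore $\dot h=Z+R\dot\phi$ and $\dot M\phi=\dot Lh+LZ$. Lemma~\ref{dphi} now gives (c).
\end{proof}

\subsection{Proof of Theorem~\ref{thmB}}\label{ss:B}
\noindent{\bf Strategy of the proof.} Orbits need about $1/\eta$ steps to cross a region where $v\approx\eta$. A ripple of height $\eta^\beta$ and wavelength $\eta$ placed there acts in the same way at each step, and changes the density on $\Delta$ by about $\eta^{\beta-2}$. The phase of this change turns with $\eps$ at speed about $|\dot v|/\eta^2$. We make this precise and conclude by Baire's theorem.

\medskip

Let $\sigma=\frac12$ if $V=[-\eps_*,\eps_*]$, and $\sigma=0$ if $V=[0,\eps_*]$. We may assume $s>3$. Fix $\beta$ with $s<\beta<2+(2-\sigma)k$.

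\smallskip
\emph{Step 1: a space of families.} Choose $\xi\in C^\infty(V\times[0,1])$ with $\xi_\eps(0)=0$, $\xi_\eps'>0$ on $(0,1]$, $\xi_\eps(x)=x\log2$ on $[1/2,1]$, and, on $(0,1/4]$,
\[
\xi_\eps'(x)=\begin{cases}
e^{-2/x}+\eps&\text{if }\sigma=0,\\
e^{-2/x}+\eps e^{-1/x}+\eps^2&\text{if }\sigma=\frac12.
\end{cases}
\]
For small $\eps_*$ this can be done by cutting off the $\eps$-dependent part of $\xi_\eps$ on $[1/4,1/2]$. Let $\bar g_\eps$ be the time-one map of the vector field $-\xi_\eps$, and let $t_\eps(x)=\int_x^1dy/\xi_\eps(y)$. Then $\bar g_\eps(1)=1/2$ and $t_\eps\circ\bar g_\eps=t_\eps+1$.

On $(0,1/4]$ we have $1-\bar g_\eps'(x)\ge ce^{-2/x}$. Indeed, $-\log\bar g_\eps'$ is the integral of $\xi_\eps'$ along the trajectory, and $\xi_\eps'(y)\ge\frac12(e^{-2/y}+\eps^2)$. This suffices if $|\eps|\ge e^{-1/x}$. Otherwise the trajectory stays within $3xe^{-1/x}$ of $x$, where $e^{-2/y}\ge ce^{-2/x}$.

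Complete $C_c^\infty(0,1/4)$ in the norm $\|b\|=\|b\|_{C^s}+\sup e^{2/x}|b'(x)|$, and let $U$ be a small open ball about $0$ in the completion. For $b\in U$, the inverse branches
\[
g=\bar g_\eps+b,\qquad g_1(x)=(1+x)/2
\]
define a $C^s$ family with $T_\eps'>1$ on $(0,1]$. Let $\mathcal D$ be the Fr\'echet space of smooth functions supported in $\Delta=[1/2,1]$. For $(b,\varphi)\in U\times\mathcal D$ put
\[
F(\eps)=\int\varphi\,h_\eps=\int_0^1\varphi\circ g_1\;\phi_\eps.
\]

Lemmas~\ref{base} and~\ref{gap}, with $s=3$ and $\theta=0$, use no derivative in $\eps$. They hold for any compact metric parameter space on which the branches depend continuously in $C^3$. So along a convergent sequence in $U$, the functions $\psi$ converge uniformly on $V\times[0,1]$, and by \eqref{crude} we have, with a uniform constant,
\begin{equation}\label{hbounds}
|h^{(j)}|\le Cx\,v^{-1-j}\qquad(j\le2).
\end{equation}

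Let $\mathcal O_q$ be the set of pairs $(b,\varphi)$ such that, for some $\delta\in(0,\eps_*/q)$, the distance in $C^0[0,\delta]$ from $F$ to the polynomials of degree at most $k$ exceeds $q\delta^k$. By the continuity just noted, $\mathcal O_q$ is open. Any pair in $\bigcap_{q\ge1}\mathcal O_q$ proves the theorem. By Baire's theorem it remains to show that each $\mathcal O_q$ is dense.

\smallskip
\emph{Step 2: a reference pair.} Fix $b\in U\cap C_c^\infty(0,1/4)$. From now on $g,v,M,\phi,\psi$ refer to this $C^\infty$ family. Choose $n_0$ such that $g^{n_0}[0,1]$ lies to the left of the support of $b$ for all $\eps$. Put $\tau_\eps=t_\eps\circ g^{n_0}-n_0$. Then
\[
\tau_\eps\circ g=\tau_\eps+1,\qquad t_\eps(x_n)=\tau_\eps(x)+n\quad(n\ge n_0).
\]
The function $E=(e^{2\pi i\tau_0\circ g_1})'$ is nonzero and has mean zero, so $Y=(I-M_0)^{-1}E\ne0$. For a dense set of $\varphi\in\mathcal D$ we therefore have
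\[
\zeta:=\int_0^1\varphi\circ g_1\;Y\ne0.
\]
Fix such a $\varphi$. It suffices to approximate $(b,\varphi)$ by elements of $\mathcal O_q$.

\smallskip
\emph{Step 3: the phase.} Let $z\downarrow0$, and put
\[
\eta=\xi_0(z)\sim\tfrac12z^2e^{-2/z},\qquad \delta=z^{-4}\eta^{2-\sigma}.
\]
All estimates below are uniform in $\eps\in[0,\delta]$. For $|x-z|\le z^2$ we have
\[
\xi_0(x)\asymp\eta,\qquad \xi_\eps(x)-\xi_0(x)\asymp\eps z\eta^\sigma=(\eps/\delta)\,z^{-3}\eta^2.
\]
Let
\[
\Theta_\eps(x)=t_0(x)-t_\eps(x)=\int_x^1\frac{\xi_\eps-\xi_0}{\xi_\eps\,\xi_0}\,dy.
\]
The integrand is nonnegative on $(0,1/4]$, is $O(\eps)$ on $[1/4,1]$, and is comparable to $z^{-3}\eps/\delta$ on $[z,z+z^2]$. Hence
\begin{equation}\label{phase}
\Theta_0=0,\qquad \Theta_\delta(z)\ge c/z,\qquad \Theta_\eps(x)=\Theta_\eps(z)+O(z)\quad(z\le x\le z+z^4).
\end{equation}

\smallskip
\emph{Step 4: the ripple.} Fix $\chi\in C_c^\infty(0,1)$ with $\chi\ge0$ and $\int\chi=1$. Put
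\[
b_z(x)=\eta^\beta\,\chi\Big(\frac{x-z}{z^4}\Big)\cos2\pi t_0(x).
\]
Then $|b_z^{(j)}|\le C_j\eta^{\beta-j}$ for every $j$, so $\|b_z\|\to0$. We mark the objects associated with $b+b_z$ by a tilde. For $|x-z|\le2z^4$, both $v$ and $\tilde v$ equal $\eta(1+o(1))$.

Since $\int_{\tilde g(x)}^x\tilde h=\int_0^x\tilde\phi$, we have the exact identity
\[
A(v\tilde h)=\int_0^x\tilde\phi+B,\qquad
B(x)=\int_{g(x)}^{\tilde g(x)}\tilde h=b_z(x)\int_0^1\tilde h\big(g(x)+ub_z(x)\big)\,du.
\]
Lemma~\ref{base} gives $\tilde h=R(\tilde\phi+B')$. Applying $L$, we obtain
\begin{equation}\label{exact}
\tilde\phi-\phi=(I-M)^{-1}(S\circ g_1)',\qquad S=\sum_{n\ge0}B\circ g^n.
\end{equation}

By Step 1,
\[
B=b_z\,\frac z\eta\,\big(\psi_0(0)+o(1)\big),\qquad |B^{(j)}|\le Cz\eta^{\beta-1-j}\quad(j\le2).
\]
Let $x\in\Delta$. The points $x_n$ that lie in $[z,z+z^4]$ have spacing $\eta(1+o(1))$. For these $n$ we have $|(g^n)'(x)|+|(g^n)''(x)|\le C\eta$ by \eqref{crude}, and by \eqref{phase}
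\[
t_0(x_n)=\tau_0(x)+n+\Theta_\eps(z)+o(1).
\]
Put $\kappa=\psi_0(0)z^5\eta^{\beta-2}$. Summing over $n$, and recognising a Riemann sum for $\int\chi$, we find
\[
\|S\|_{C^2(\Delta)}\le C\kappa,\qquad
S=\kappa\big(\cos2\pi(\tau_0+\Theta_\eps(z))+o(1)\big)\quad\text{in }C^0(\Delta).
\]
So $(S\circ g_1)'/\kappa$ is bounded in $C^1$, and by interpolation it equals $\operatorname{Re}(e^{2\pi i\Theta_\eps(z)}E)+o(1)$ in $C^0$. We insert this in \eqref{exact}. The series $\sum_nM_\eps^n$ has uniformly small tails by Lemma~\ref{gap}. Each $M_\eps^n$ is uniformly bounded on $C^0$, and $M_\eps^nE\to M_0^nE$ uniformly. Therefore
\begin{equation}\label{final}
\tilde F(\eps)-F(\eps)=\kappa\Big(\operatorname{Re}\big(\zeta e^{2\pi i\Theta_\eps(z)}\big)+o(1)\Big).
\end{equation}

\smallskip
\emph{Step 5: conclusion.} By \eqref{phase}, for small $z$ the main term in \eqref{final} takes the values $\pm\kappa|\zeta|$ alternately at $k+2$ points of $[0,\delta]$. A polynomial of degree at most $k$ cannot change sign $k+1$ times, so its distance from the main term is at least $\kappa|\zeta|$. By Theorem~\ref{thmA}, $F$ is $C^\infty$, so on $[0,\delta]$ it is within $C\delta^k$ of such a polynomial. Hence the distance from $\tilde F$ to these polynomials is at least $\kappa|\zeta|/2-C\delta^k$. Finally,
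\[
\kappa/\delta^k=\psi_0(0)\,z^{5+4k}\,\eta^{\beta-2-(2-\sigma)k}\longrightarrow\infty.
\]
Thus $(b+b_z,\varphi)\in\mathcal O_q$ for all small $z$. This proves Theorem~\ref{thmB}.\qed

\section{Verifying the assumptions for Pomeau--Manneville type maps}\label{examples}
For smooth branches only (A1) has to be checked. We treat here branches with a fractional power. For $\alpha>0$ and $0\le\tau\le1/2$, let
\[
T(x)=\begin{cases}
E(x):=x\big(1+\tau+(1-\tau)(2x)^\alpha\big),&0\le x\le1/2,\\
2x-1,&1/2<x\le1.
\end{cases}
\]
For $\tau=0$ these are the maps of \cite{LSV}. For $\tau>0$ the fixed point is repelling.

\begin{lemma}\label{PM}
Let $\alpha$ and $\tau$ be $C^\infty$ functions of $\eps\in V$. For every integer $s\ge3$, (A1)--(A3) hold with some $\theta<1$. Moreover
\[
h_\eps(x)=\frac{\bar\psi_\eps(x)}{\tau+(1-\tau)(2x)^\alpha},
\]
where $\bar\psi>0$ and $\eps\mapsto\bar\psi_\eps\in C^0[0,1]$ is $C^\infty$.
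\end{lemma}

\begin{proof}
(A1) is clear, and (A3) holds because $E$ is convex. Choose $0<\alpha_*<\min(1,\inf\alpha)$ and put $\theta=1-\alpha_*/s$. We have $\pe^aE=O(x)$, $\pe^aE'=O(1)$, and
\[
|\pe^a\partial_x^jE'|\le Cx^{\alpha_*-j}\le Cx^{-\theta j}\qquad(1\le j\le s).
\]
Since $g(x)\asymp x$, (A2) follows by repeated differentiation of $g'=1/E'\circ g$ and $\dot g=-(\dot E/E')\circ g$.

Extend $E$ to $[0,1]$ by the same formula. Then
\[
E(x)-x=E(x)-E(g(x))=v(x)\int_0^1E'(y_t)\,dt,
\]
so $\bar\psi=\psi\int_0^1E'(y_t)\,dt$. The integral is at least $1$. Its $\eps$-derivatives of order at most $s-2$ have $x$-derivative $O(1/\ell)$, so they are continuous on $V\times[0,1]$. Now apply Theorem~\ref{thmA}(b) with $s$ arbitrarily large.
\end{proof}

\noindent{\bf Varying the exponent.} Take $\tau=0$. Then $h_\alpha$ is differentiable in $\cB_\gamma$ at $\alpha_0>0$ if and only if $\gamma>\alpha_0$, and
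\[
\partial_\alpha h_\alpha(x)=\big(\log(1/x)+O(1)\big)\,h_\alpha(x).
\]
The sufficiency of $\gamma>\alpha_0$ is the result of \cite{BS}.

\medskip

\noindent{\bf Making the fixed point repelling.} Fix $\alpha$ and take $\tau=\eps\in[0,1/2]$. With $u=(2x)^\alpha$, the singular factor is $\bar W_\eps=1/(u+\eps(1-u))$, and
\[
\frac{\bar W_\eps-\bar W_0}{\eps}+\frac{1-u}{u^2}=\frac{1-u}{u^2}\cdot\frac{\eps(1-u)}{u+\eps(1-u)}.
\]
The last fraction is bounded. It tends to $0$ locally uniformly on $(0,1]$ as $\eps\to0$, and to $1$ as $x\to0$ for fixed $\eps>0$. Hence, at $\eps=0$:
\begin{itemize}
\item $h_\eps$ is differentiable in $\cB_\gamma$ if and only if $\gamma>2\alpha$;
\item for $\alpha<1$, the SRB density is differentiable in $L^1$ if and only if $\alpha<1/2$;
\item on compact subsets of $(0,1]$, response of all orders holds for every $\alpha>0$.
\end{itemize}

For $\alpha\ge1$ this family violates the summability assumptions of \cite{BS}, even in their one-sided form. Indeed $(g_\eps^n)'(1)\asymp n^{-1-1/\alpha}$ at $\eps=0$, while $(g_\eps^n)'\le(1+\eps)^{-n}$. Apply the mean value theorem between $0$ and $\eps=K\log n/n$, with $K$ large. For large $n$ this gives
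\[
\sup_\eps|\pe(g_\eps^n)'(1)|\ge\frac{c}{n^{1/\alpha}\log n},
\]
which is not summable.

\end{document}
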